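# The square-bracket operation of walks and the Continuum Hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that it is consistent with GCH that every square-bracket operation induced by a C-sequence has the Ramsey club property. This answers the main question of Guzmán and Todorcevic for the original square-bracket operation. In our model any two of these operations agree on an uncountable set, while no operation induced by a special Aronszajn tree has the Ramsey club property. The positive statements follow from a general Ramsey principle for graphs on $\omega_1$, which we force without adding reals and without large cardinals. We also answer the questions of Guzmán and Todorcevic on $\Diamond$, on the P-ideal dichotomy, and on whether two C-sequences can behave differently.

## 1. Introduction

Ramsey's theorem does not extend to $\omega_1$. Sierpiński found a graph on $\omega_1$ with neither an uncountable clique nor an uncountable independent set. Todorcevic [10] showed that even $\aleph_1$ colors can be made to appear on every uncountable set. His coloring comes from the *square-bracket operation* $[\cdot\cdot]_{\mathcal C}$, defined by walking along a C-sequence $\mathcal C$. Chapter 5 of [12] studies it together with two variants, one induced by a special Aronszajn tree and one by a sequence of reals. All three share the following property.

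**Theorem 1** (Todorcevic [10], [12]). *The set of values of a square-bracket operation on an uncountable set contains a club.*

Guzmán and Todorcevic [5] investigated whether this is all that can be said about the set of values.

**Definition 2.** A square-bracket operation has the *Ramsey club property* if for every club $C\subseteq\omega_1$ there is an uncountable set on which all its values lie in $C$.

**Theorem 3** (Guzmán, Todorcevic [5]). *PFA implies that all square-bracket operations have the Ramsey club property. It is also consistent that none has it.*

For operations induced by trees, the first assertion is Lemma 5.4.4 of [12], which answered a question of Woodin. The proofs use posets with finite conditions. The principal problem left open in [5] is whether the Ramsey club property can be obtained together with CH.

For the operations induced by C-sequences we obtain it from the following stronger statement.

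> **(U)** For any C-sequences $\mathcal C,\mathcal D$, any club $C$, any uncountable $X\subseteq\omega_1$ and any injection $h:X\to\omega_1$, there is an uncountable $W\subseteq X$ such that
> $$[\alpha\beta]_{\mathcal C}=[h(\alpha)h(\beta)]_{\mathcal D}\in C\quad\text{for all distinct }\alpha,\beta\in W.$$

Thus, after passing to an uncountable subset, the operation depends neither on the C-sequence nor on the set on which it is computed. As far as we know, (U) is new even as a consequence of PFA. Our main result is the following. The Aronszajn operations are those of [5] and are recalled in Section 5.

**Theorem 4.** *If ZFC is consistent, then so is ZFC + GCH together with the following statements:*

1. *(U) holds.*
2. *An Aronszajn square-bracket operation has the Ramsey club property if and only if it is induced by a C-sequence.*

The restriction to C-sequences is necessary, and CH cannot be replaced by $\Diamond$. The status of each class under CH is now as follows.

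| Induced by | All have the Ramsey club property | None has it |
|---|---|---|
| C-sequences | consistent (Theorem 4) | consistent [5] |
| special Aronszajn trees | false (Proposition 27) | consistent [5] |
| sequences of reals | false (Proposition 27) | false (Proposition 27) |

The last entry answers negatively the question in [5] of whether that statement is consistent with $\Diamond$.

We derive (U) from the principle that every *tame* graph on $\omega_1$ has a stationary clique (Theorem 28). The forcing uses Shelah's method of promises, introduced to specialize Aronszajn trees without adding reals [9, V.6]. Related posets appear in Abraham–Todorcevic [1], in Moore [7], and in the recent work of Krueger and Martinez Mendoza on Countryman lines [6]. Our promises are stationary families of finite configurations, and our safe sets take the place of the crossing models conditions of [5]. The forcing is in general not $\omega$-proper, so we use the iteration theorem of Eisworth and Nyikos [4].

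The paper is organized as follows. Sections 2 to 5 contain notation and background. Section 6 introduces tame graphs. The forcing is constructed in Section 7 and shown to be iterable in Section 8. Section 9 treats the other two classes of operations, and Section 10 proves Theorem 4. Section 11 deals with $\Diamond$, the P-ideal dichotomy and pairs of C-sequences. We finish with open questions.

## 2. Notation

For a tree $T$, we write $T_\alpha$ for its $\alpha$-th level, $|t|$ for the height of $t$, and $t{\restriction}\xi$ for the predecessor of $t$ of height $\xi$. Our trees are rooted and Hausdorff, so meets $s\wedge t$ exist. We put $\Delta(s,t)=|s\wedge t|$.

A *ladder* on a countable limit ordinal $\delta$ is a cofinal set $L\subseteq\delta$ of order type $\omega$, and $L(n)$ is its $n$-th element. A *ladder system* chooses a ladder on each such $\delta$. For a graph $G$ on $\omega_1$, let $G(\beta)$ be the set of $\alpha<\beta$ adjacent to $\beta$.

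A *model* is a countable elementary submodel $M$ of a large $H(\theta)$ that contains the objects under discussion. We put $\delta_M=M\cap\omega_1$. Stronger forcing conditions are smaller.

## 3. Preliminaries on walks and Aronszajn trees

A *C-sequence* $\mathcal C=\langle C_\alpha:\alpha<\omega_1\rangle$ is a ladder system extended by $C_{\alpha+1}=\{\alpha\}$. For $\xi\le\beta$, the *walk* from $\beta$ to $\xi$ is the sequence $\beta=\beta_0>\dots>\beta_l=\xi$ with $\beta_{j+1}=\min(C_{\beta_j}\setminus\xi)$. Its set of terms is $\mathrm{Tr}(\xi,\beta)$. Put
$$\rho_{0\beta}(\xi)=\langle|C_{\beta_j}\cap\xi|:j<l\rangle,\qquad \lambda(\xi,\beta)=\max\bigcup_{j<l}(C_{\beta_j}\cap\xi),$$
where $\max\emptyset=0$ and $\rho_{0\beta}$ has domain $\beta$.

We use two facts from [12].

- If $\lambda(\varepsilon,\beta)<\xi<\varepsilon\le\beta$, then the walk from $\beta$ to $\xi$ passes through $\varepsilon$.
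- $T(\rho_0)=\{\rho_{0\beta}{\restriction}\alpha:\alpha\le\beta<\omega_1\}$ is a special Aronszajn tree, in which every node of limit height has at most one immediate successor.

The next lemma is standard.

**Lemma 5.** *Let $T$ be an Aronszajn tree, $W\subseteq T$, $M$ a model containing both, and $w\in W\setminus M$. For cofinally many $\xi<\delta_M$ there is $t\in T_{\xi+1}$ such that $\Delta(t,w)=\xi$ and $t$ has uncountably many extensions in $W$.*

*Proof.* The set $S$ of nodes with uncountably many extensions in $W$ belongs to $M$ and contains $w{\restriction}\xi$ for all $\xi<\delta_M$. If the conclusion fails from $\eta$ on, then the nodes of $S\cap M$ above $w{\restriction}\eta$ form a chain. By elementarity, $T$ has an uncountable chain. ∎

## 4. Preliminaries on iterations that add no reals

A condition is *totally $M$-generic* if it belongs to every dense open set in $M$. A *tower* is a continuous increasing sequence of models $\langle N_i:i\le\alpha\rangle$, where $\alpha<\omega_1$ and $\langle N_j:j\le i\rangle\in N_{i+1}$ for $i<\alpha$.

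An *arrow* $M\to N$ is an elementary embedding $a\mapsto a^N$ of $M$ into a transitive set $N$, whose range is a countable element of $N$ in the sense of $N$. It fixes the hereditarily countable elements of $M$.

**Definition 6.** Let $\mathbb Q$ be a forcing.

1. $\mathbb Q$ has the *tower property* if for every tower $\langle N_i:i\le\alpha\rangle$ and $p\in\mathbb Q\cap N_0$, there is $q\le p$ such that $\{i\le\alpha:q\text{ is totally }N_i\text{-generic}\}$ has order type $\alpha+1$. This implies that $\mathbb Q$ is weakly $\alpha$-proper for all $\alpha<\omega_1$, in the sense of [4].

2. $\mathbb Q$ is *completely proper* if for every model $M$, every $p\in\mathbb Q\cap M$ and all arrows $M\to N_i$ $(i<\omega)$, there is an $M$-generic filter $g\subseteq\mathbb Q\cap M$ containing $p$ with the following property. Whenever $N_i\to P$ and the pointwise image $g'$ of $g$ under the composite belongs to $P$, then $P$ satisfies that $g'$ has a lower bound.

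3. $\mathbb Q$ has the *$\omega_2$-p.i.c.* if the following holds. Let $\xi_0<\xi_1<\omega_2$, and let $M_0,M_1$ be models, elementary also with respect to a fixed well-order of $H(\theta)$. Assume that $\mathbb Q,\xi_i\in M_i$, that $M_0\cap\omega_2\subseteq\xi_1$, and that $M_0\cap\xi_0=M_1\cap\xi_1$. Let $\pi:M_0\to M_1$ be an isomorphism that fixes $M_0\cap M_1$ pointwise and sends $\xi_0$ to $\xi_1$. Then every $p\in\mathbb Q\cap M_0$ has an extension that is generic for both models and forces $r\in\dot G\leftrightarrow\pi(r)\in\dot G$ for all $r\in\mathbb Q\cap M_0$.

**Theorem 7** (Shelah [9]; Eisworth, Nyikos [4]). *Let $\mathbb P$ be a countable support iteration of proper forcings.*

1. *If the iterands are completely proper and weakly $\alpha$-proper for all $\alpha<\omega_1$, then $\mathbb P$ adds no reals.*
2. *If CH holds, the length is at most $\omega_2$, and the iterands have the $\omega_2$-p.i.c., then $\mathbb P$ is $\omega_2$-c.c.*

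For this form of (1), see Theorem 1.1 and Section 2 of [8]. The passage from complete properness to Shelah's completeness systems is in [7]; see also [2]. Part (2) is [9, VIII.2.4].

Let $\mathbb{SC}$ be the poset of countable closed subsets of $\omega_1$, ordered by end-extension. It is $\sigma$-closed and, under CH, has size $\aleph_1$. It then has all three properties of Definition 6.

## 5. The square-bracket operations

The operation induced by a C-sequence $\mathcal C$ is
$$[\alpha\beta]_{\mathcal C}=\min\big(\mathrm{Tr}(\Delta_{\mathcal C}(\alpha,\beta),\beta)\setminus\alpha\big)\qquad(\alpha<\beta),$$
where $\Delta_{\mathcal C}(\alpha,\beta)=\Delta(\rho_{0\alpha},\rho_{0\beta})$. This is the convention of [5].

The other two operations can be described together. Each vertex $w$ has a height $|w|$ and an injection $u_w:|w|\to\omega$, and each pair of vertices has a threshold $n(s,w)\in\omega$.

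- For $[\cdot\cdot]_{T,a}$, the vertices are the nodes of an Aronszajn tree $T$ with a specializing map $a:T\to\omega$. Here $u_w(\eta)=a(w{\restriction}\eta)$ and $n(s,w)=a(s\wedge w)$.
- For $[\cdot\cdot]_{\mathcal R,e}$, we are given distinct reals $\mathcal R=\langle r_\alpha:\alpha<\omega_1\rangle$ in $2^\omega$ and a *nice sequence* $e$, that is, injections $e_\beta:\beta+1\to\omega$ with $e_\beta(\beta)=0$. The vertices are the countable ordinals. Here $|w|=w$, $u_w=e_w{\restriction}w$ and $n(s,w)=\Delta(r_s,r_w)$.

For $|s|\le|w|$, the value $[sw]$ is the least $\eta\in[|s|,|w|)$ with $u_w(\eta)\le n(s,w)$, or $|w|$ if there is none. In the tree case we have identified a value with its height.

The *Aronszajn* operations are all the $[\cdot\cdot]_{\mathcal C}$, all the $[\cdot\cdot]_{T,a}$, and those $[\cdot\cdot]_{\mathcal R,e}$ for which $\{e_\beta{\restriction}\alpha:\alpha\le\beta<\omega_1\}$ is an Aronszajn tree.

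## 6. Tame graphs

Fix $k\ge1$. A *branch of height $\varepsilon$* is a tuple $b=(b^i)_{i<k}$ of functions from $\varepsilon$ to $\omega$. Restrictions are taken coordinatewise, and $Z{\restriction}\gamma=\{z{\restriction}\gamma:z\in Z\}$. Two branches of the same height are *separated*, written $b\perp c$, if $b^i\ne c^i$ for every $i<k$.

**Definition 8.** A graph $G$ on $\omega_1$ is *tame* if there are $k\ge1$, branches $x_\alpha$ of height $\alpha$ $(\alpha<\omega_1)$, and a club $E$ of limit ordinals with the following properties.

1. For each $i<k$, the tree $\{x^i_\alpha{\restriction}\gamma:\gamma\le\alpha<\omega_1\}$ has no uncountable chain.
2. For each $\gamma<\omega_1$, the set $\mathcal V_\gamma=\{(x_\beta{\restriction}\gamma,\,G(\beta)\cap\gamma):\beta\ge\gamma\}$ is countable.
3. For all $\varepsilon\in E$ and $\beta\ge\varepsilon$ there is $\eta<\varepsilon$ such that, for every $\gamma\in[\eta,\varepsilon)$, all sufficiently large $\alpha<\varepsilon$ satisfy
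$$\big(x_\alpha{\restriction}\eta=x_\beta{\restriction}\eta\ \text{ and }\ x_\alpha{\restriction}\gamma\perp x_\beta{\restriction}\gamma\big)\ \Longrightarrow\ \alpha\in G(\beta).$$

**Proposition 9.** *If every tame graph has an uncountable clique, then (U) holds.*

*Proof.* Let $\mathcal C$, $\mathcal D=\langle D_\alpha:\alpha<\omega_1\rangle$, $C$, $X$ and $h$ be given. Choose $y_\alpha\in X$ $(\alpha<\omega_1)$ so that both $y_\alpha$ and $y'_\alpha=h(y_\alpha)$ increase strictly with $\alpha$. Join $\alpha<\beta$ in $G$ if
$$[y_\alpha y_\beta]_{\mathcal C}=[y'_\alpha y'_\beta]_{\mathcal D}\in C.$$
It suffices to show that $G$ is tame. Identify $\omega^{<\omega}$ with $\omega$ and put
$$x_\alpha=(\rho^{\mathcal C}_{0y_\alpha}{\restriction}\alpha,\ \rho^{\mathcal D}_{0y'_\alpha}{\restriction}\alpha).$$
Clause (1) holds because both trees $T(\rho_0)$ are Aronszajn.

For (2), fix $\gamma$ and an ordinal $\mu>y_\gamma,y'_\gamma$. Given $\nu\ge\mu$, let $\nu=\nu_0>\dots>\nu_l=\mu$ be the $\mathcal C$-walk, and put $d_{\mathcal C}(\nu)=\langle C_{\nu_j}\cap\mu:j<l\rangle$. This is a finite sequence of finite subsets of $\mu$.

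The walk from $\nu$ to any $\xi<\mu$ follows the $\nu_j$ until it reaches either $\mu$ or a $\nu_j$ with $C_{\nu_j}\cap[\xi,\mu)\ne\emptyset$. It then drops below $\mu$. Hence $d_{\mathcal C}(\nu)$ determines the index at which it drops, the rest of the walk, and $\rho_{0\nu}(\xi)$. For $\zeta<\mu$, it therefore determines $[\zeta\nu]_{\mathcal C}$, either as a specific ordinal below $\mu$ or as $\nu_j$ for a specific index $j$. The same holds for $\mathcal D$.

It follows that, for $\beta\ge\mu$, the pair $(x_\beta{\restriction}\gamma,G(\beta)\cap\gamma)$ is determined by the following data:

- the sequences $d_{\mathcal C}(y_\beta)$ and $d_{\mathcal D}(y'_\beta)$;
- the set of $(j,j')$ such that the $j$-th term of the $\mathcal C$-walk from $y_\beta$ to $\mu$ lies in $C$ and equals the $j'$-th term of the $\mathcal D$-walk from $y'_\beta$ to $\mu$.

There are only countably many possibilities for these.

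For (3), let $E$ consist of the limit ordinals in $C$ that are closed under $\alpha\mapsto y_\alpha$ and $\alpha\mapsto y'_\alpha$. Given $\varepsilon\in E$ and $\beta\ge\varepsilon$, take $\eta<\varepsilon$ above $\lambda^{\mathcal C}(\varepsilon,y_\beta)$ and $\lambda^{\mathcal D}(\varepsilon,y'_\beta)$. Let $\gamma\in[\eta,\varepsilon)$. Suppose that $\alpha<\varepsilon$ is above $\min(C_\varepsilon\setminus\gamma)$ and $\min(D_\varepsilon\setminus\gamma)$ and satisfies the hypothesis of the implication in (3).

Then $\xi=\Delta_{\mathcal C}(y_\alpha,y_\beta)$ lies in $[\eta,\gamma)$. The walk from $y_\beta$ to $\xi$ passes through $\varepsilon$, and its next term is
$$\min(C_\varepsilon\setminus\xi)<\alpha\le y_\alpha<\varepsilon.$$
So $[y_\alpha y_\beta]_{\mathcal C}=\varepsilon$. In the same way $[y'_\alpha y'_\beta]_{\mathcal D}=\varepsilon$, and hence $\alpha\in G(\beta)$. ∎

## 7. Adding a clique with countable conditions

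In this section and the next, fix a tame graph $G$ together with $k$, $\langle x_\alpha:\alpha<\omega_1\rangle$ and $E$. We do not assume CH.

A condition will consist of a countable clique, a set of branches reserved for its future vertices, and countably many promises. We begin with the objects from which promises are made.

**Definition 10.** Let $\varepsilon\in E$.

1. A *view* of height $\varepsilon$ is a pair $(b,A)$, where $b$ is a branch of height $\varepsilon$, $A\subseteq\varepsilon$, and $(b{\restriction}\gamma,A\cap\gamma)\in\mathcal V_\gamma$ for all $\gamma<\varepsilon$.
2. A set $Z$ of branches of height $\gamma<\varepsilon$ is *safe* for $(b,A)$ if every sufficiently large $\alpha<\varepsilon$ with $x_\alpha{\restriction}\gamma\in Z$ belongs to $A$.
3. The view $(b,A)$ is *continuous from* $\eta<\varepsilon$ if, for every $\gamma\in[\eta,\varepsilon)$, the set of branches $z$ of height $\gamma$ with $z{\restriction}\eta=b{\restriction}\eta$ and $z\perp b{\restriction}\gamma$ is safe for it.
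4. A finite set $\tau$ of views of height $\varepsilon$ is *settled at* $\eta<\varepsilon$ if its members are continuous from $\eta$ and, whenever $(b,A),(c,B)\in\tau$ and $b\ne c$, we have $b{\restriction}\eta\perp c{\restriction}\eta$ and $\{c{\restriction}\eta\}$ is safe for $(b,A)$.
5. Such a set $\tau$ is a *test* of height $\mathrm{ht}(\tau)=\varepsilon$ if it is settled at some $\eta<\varepsilon$.

The height is part of the test, so there is an empty test of each height in $E$. For $\gamma\le\mathrm{ht}(\tau)$ put
$$\tau{\restriction}\gamma=\{(b{\restriction}\gamma,A\cap\gamma):(b,A)\in\tau\},\qquad \tau[\gamma]=\{b{\restriction}\gamma:(b,A)\in\tau\}.$$

Safe sets of a given height are closed under subsets and finite unions. If $Z{\restriction}\gamma$ is safe and $Z$ has height below $\varepsilon$, then $Z$ is safe. A test settled at $\eta$ is settled at every larger ordinal below its height.

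By tameness, each member of $\mathcal V_\varepsilon$ is continuous from some $\eta<\varepsilon$. We do not require views to belong to $\mathcal V_\varepsilon$. This freedom is used for complete properness.

**Definition 11.** A *stem* is a triple $p=(\delta_p,X_p,Z_p)$, where $\delta_p<\omega_1$, $X_p\subseteq\delta_p+1$ is a clique, and $Z_p$ is a countable set of pairwise separated branches of height $\delta_p$. Put $q\le p$ if $\delta_p\le\delta_q$, $X_p\subseteq X_q$ and $Z_q{\restriction}\delta_p\subseteq Z_p$. Let $\tau$ be a test.

1. $p$ *respects* $\tau$ if $\delta_p\le\mathrm{ht}(\tau)$, $\tau[\delta_p]\subseteq Z_p$, and $X_p\subseteq A$ for all $(b,A)\in\tau$.
2. $\tau$ *fits* $p$ if, in addition, $\delta_p<\mathrm{ht}(\tau)$ and $Z_p\setminus\{b{\restriction}\delta_p\}$ is safe for each $(b,A)\in\tau$.
3. $\tau$ *tightly fits* $p$ if it fits $p$ and is settled at $\delta_p$.

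If $\tau$ fits $p$, it has a *bound*: an ordinal $\gamma\in[\delta_p,\mathrm{ht}(\tau))$ such that, for each $(b,A)\in\tau$, every $\alpha\in[\gamma,\mathrm{ht}(\tau))$ with $x_\alpha{\restriction}\delta_p\in Z_p\setminus\{b{\restriction}\delta_p\}$ is in $A$.

**Lemma 12.** *Let $p,q$ be stems and $\tau,\sigma$ tests.*

1. *If $\tau$ tightly fits $p$, $q\le p$ respects $\tau$, and $\delta_q<\mathrm{ht}(\tau)$, then $\tau$ tightly fits $q$.*
2. *If $\tau$ tightly fits $p$ with bound $\gamma$, and $\varepsilon\in E\cap(\gamma,\mathrm{ht}(\tau))$, then $\tau{\restriction}\varepsilon$ is a test that fits $p$.*
3. *If $\tau$ and $\sigma$ have the same height, both fit $p$, and $\tau[\delta_p]\cap\sigma[\delta_p]=\emptyset$, then $\tau\cup\sigma$ is a test that fits $p$.*

*Proof.* (1) Fix $(b,A)\in\tau$ and split $Z_q\setminus\{b{\restriction}\delta_q\}$ into two parts. The branches that do not extend $b{\restriction}\delta_p$ form a safe set, because $\tau$ fits $p$. The others extend $b{\restriction}\delta_p$ and are separated from $b{\restriction}\delta_q\in Z_q$. They form a safe set by continuity from $\delta_p$.

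(2) The members of $\tau{\restriction}\varepsilon$ lie in $\mathcal V_\varepsilon$, so they are all continuous from some $\eta\in[\delta_p,\varepsilon)$. Since $\gamma<\varepsilon$, the sets $Z_p\setminus\{b{\restriction}\delta_p\}$ remain safe. Distinct branches of $\tau$ have distinct restrictions in $Z_p$. Hence $\tau{\restriction}\varepsilon$ is settled at $\eta$ and fits $p$.

(3) A branch of $\tau$ and a branch of $\sigma$ have distinct restrictions in $Z_p$. These restrictions are separated, and each is safe for the other view. So $\tau\cup\sigma$ is settled at any $\eta\ge\delta_p$ at which both tests are settled. ∎

**Definition 13.** A stem $p$ *keeps* a set $\Gamma$ of tests if, for every finite $K\subseteq Z_p$, the set
$$\{\mathrm{ht}(\tau):\tau\in\Gamma,\ \tau\text{ tightly fits }p,\ \tau[\delta_p]\cap K=\emptyset\}$$
is stationary. A condition $p$ of $\mathbb P(G)$ is a stem together with a countable family $\mathcal P_p$ of sets of tests, called *promises*, each kept by the stem. Put $q\le p$ if this holds for the stems and $\mathcal P_p\subseteq\mathcal P_q$.

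The largest condition has stem $(0,\emptyset,\{x_0\})$ and no promises.

**Lemma 14.** *Let $p\in\mathbb P(G)$, let $K\subseteq Z_p$ be finite, and let $\delta_p\le\gamma<\omega_1$. Let $Y$ be a countable set of pairwise separated branches of height $\gamma$ with $Y{\restriction}\delta_p\subseteq K$. There is $q\le p$ with $\delta_q=\gamma$, $X_q=X_p$ and $\{z\in Z_q:z{\restriction}\delta_p\in K\}=Y$.*

*Proof.* If $\mathcal P_p$ is empty, take $Z_q=Y$. Otherwise list it as $\langle\Gamma_n:n<\omega\rangle$, with every promise repeated infinitely often. Recursively choose finite sets $F_n$ of branches of height $\gamma$ such that:

- $F_n{\restriction}\delta_p$ is disjoint from $K$ and from $F_m{\restriction}\delta_p$ for $m<n$;
- the tests $\tau\in\Gamma_n$ that tightly fit $p$ and satisfy $\tau[\gamma]=F_n$ have stationarily many heights.

This is possible because $p$ keeps $\Gamma_n$ and $\tau[\gamma]$ has only countably many possible values.

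Put $Z_q=Y\cup\bigcup_nF_n$ and $\mathcal P_q=\mathcal P_p$. Two distinct members of $Z_q$ either both lie in $Y$ or have distinct restrictions in $Z_p$, so they are separated. By Lemma 12(1), the tests associated with $F_n$ of height above $\gamma$ tightly fit $q$. A finite subset of $Z_q$ meets only finitely many $F_n$. Hence $q$ keeps all the promises. ∎

Taking $K=Y=\emptyset$ shows that the conditions with $\delta_q\ge\gamma$ are dense. Taking $K=\tau[\delta_p]$ and $Y=\tau[\gamma]$ gives the following.

**Corollary 15.** *Suppose that $\tau$ fits $p$ and is settled at $\gamma\ge\delta_p$. Then $\tau$ tightly fits some $q\le p$ with $\delta_q=\gamma$, which can be chosen from $p$, $\gamma$ and $\tau[\gamma]$ alone.*

The next lemma allows us to make new promises.

**Lemma 16.** *Let $p\in\mathbb P(G)$, and let $\Gamma$ be a set of tests that fit $p$ and whose heights form a stationary set. There is $q\le p$ with $\Gamma\in\mathcal P_q$.*

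*Proof.* Choose a test $\tau_\varepsilon\in\Gamma$ of each available height $\varepsilon$. By Fodor's lemma, there are $\eta\ge\delta_p$, a finite set $K$ and a stationary set $S$ such that, for $\varepsilon\in S$, the test $\tau_\varepsilon$ is settled at $\eta$ and $\tau_\varepsilon[\eta]=K$. By Corollary 15 we may assume that $\delta_p=\eta$ and that these tests tightly fit $p$.

*Claim.* There is $\gamma\ge\eta$ such that, for every finite set $F$ of branches of height $\gamma$, there are stationarily many $\varepsilon\in S$ for which each member of $\tau_\varepsilon[\gamma]$ is separated from each member of $F$.

We use the familiar ultrafilter argument for Aronszajn trees (see [3]). Suppose that every $\gamma\ge\eta$ has a counterexample $F_\gamma$. Let $\mathcal U$ be an ultrafilter containing $S$ and all clubs. For $z\in K$, let $b_{\varepsilon,z}$ be the unique branch of $\tau_\varepsilon$ extending $z$. For each $\gamma$ there are $z\in K$, $i<k$ and $c_\gamma\in F_\gamma$ such that
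$$\{\varepsilon\in S:b^i_{\varepsilon,z}{\restriction}\gamma=c^i_\gamma\}\in\mathcal U.$$
Uncountably many $\gamma$ share the same $z$ and $i$. The corresponding nodes $c^i_\gamma$ form an uncountable chain, contrary to tameness. This proves the claim.

Using the claim, recursively choose finite sets $Y_n$, each equal to $\tau_\varepsilon[\gamma]$ for stationarily many $\varepsilon\in S$, so that members of different $Y_n$ are separated. Distinct members of one $Y_n$ are separated because the tests are settled at $\eta$. Apply Lemma 14 to $K$ and $Y=\bigcup_nY_n$ to obtain $q$.

By Lemma 12(1), every $\tau_\varepsilon$ with $\varepsilon\in S$, $\varepsilon>\gamma$ and $\tau_\varepsilon[\gamma]=Y_n$ tightly fits $q$. The $Y_n$ are disjoint, so $q$ keeps $\Gamma$. We may therefore add $\Gamma$ to $\mathcal P_q$. ∎

We can now run Shelah's argument with promises.

**Proposition 17.** *Let $M$ be a model, $p\in\mathbb P(G)\cap M$, and $O\in M$ a dense open set. If a test $\tau$ of height $\delta_M$ fits $p$, then it tightly fits some $q\le p$ in $O\cap M$.*

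*Proof.* For $\gamma<\delta_M$ we have $\mathcal V_\gamma\subseteq M$, so $\tau{\restriction}\gamma\in M$. By Corollary 15 we may therefore assume that $\tau$ tightly fits $p$.

Let $\Gamma$ be the set of tests $\sigma$ that fit $p$ and are respected by no $q\in O$ with $q\le p$ and $\delta_q<\mathrm{ht}(\sigma)$. Then $\Gamma\in M$.

The heights of the members of $\Gamma$ form a nonstationary set. Otherwise Lemma 16 would give $q\le p$ with $\Gamma\in\mathcal P_q$, and we could take $q\in O$. Some member of $\Gamma$ would then fit $q$, contrary to the definition of $\Gamma$.

So $M$ contains a club $D\subseteq E$ that avoids these heights. Choose $\varepsilon\in D\cap\delta_M$ above a bound for $\tau$. By Lemma 12(2), $\tau{\restriction}\varepsilon$ is a test that fits $p$, and it is not in $\Gamma$. Hence some $q\le p$ in $O$ with $\delta_q<\varepsilon$ respects it. By elementarity we may take $q\in M$. This $q$ respects $\tau$, so Lemma 12(1) applies. ∎

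It remains to find lower bounds for generic sequences.

**Definition 18.** Let $\delta\in E$.

1. Let $\delta_p<\delta$ and $\Gamma\in\mathcal P_p$. A *witness* for a finite set $\sigma\subseteq\mathcal V_\delta$ is a test $\tau\in\Gamma$ of height above $\delta$ that tightly fits $p$ with a bound below $\delta$ and satisfies $\tau{\restriction}\delta=\sigma$. We call $\sigma$ a *sample of $\Gamma$ over $p$ at $\delta$* if its witnesses have stationarily many heights.

2. A sequence $\langle(p_n,\tau_n):n<\omega\rangle$ is *good at $\delta$* if:
   - the $p_n$ are conditions with $p_{n+1}\le p_n$, $\delta_{p_n}<\delta$ and $\sup_n\delta_{p_n}=\delta$;
   - the $\tau_n$ are tests of height $\delta$, $\tau_n\subseteq\tau_{n+1}$, and $\tau_n$ fits $p_n$;
   - for each $\Gamma\in\bigcup_m\mathcal P_{p_m}$ there are infinitely many $n$ such that $\tau_{n+1}$ includes a sample $\sigma$ of $\Gamma$ over $p_n$ at $\delta$ with $\sigma[\delta_{p_n}]\cap\tau_n[\delta_{p_n}]=\emptyset$.

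By Lemma 12(2), a sample over $p$ is a test that fits $p$.

**Lemma 19.** *Let $\Gamma\in\mathcal P_p$ and let $K\subseteq Z_p$ be finite. There is $\gamma<\omega_1$ such that, at every $\delta\in E$ above $\gamma$, there is a sample $\sigma$ of $\Gamma$ over $p$ with $\sigma[\delta_p]\cap K=\emptyset$.*

*Proof.* Consider the tests $\tau\in\Gamma$ that tightly fit $p$ and satisfy $\tau[\delta_p]\cap K=\emptyset$. By Fodor's lemma, a single $\gamma$ is a bound for such tests of stationarily many heights. Their restrictions to a given $\delta>\gamma$ take countably many values, and one of these values is a sample. ∎

**Lemma 20.** *Let $\langle(p_n,\tau_n):n<\omega\rangle$ be good at $\delta$.*

1. *The $p_n$ have a lower bound $q$ with $\delta_q=\delta$ that respects every $\tau_n$.*
2. *If $(x_\delta,G(\delta))\in\tau_0$, then the $p_n$ also have a lower bound $q'$ with $\delta\in X_{q'}$.*

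*Proof.* (1) Put
$$\delta_q=\delta,\qquad X_q=\bigcup_nX_{p_n},\qquad Z_q=\bigcup_n\tau_n[\delta],\qquad\mathcal P_q=\bigcup_n\mathcal P_{p_n}.$$
Any two distinct members of $Z_q$ occur in a common test, so they are separated. Since $p_m$ respects $\tau_n$ for all $m$ and $n$, the stem of $q$ extends that of every $p_m$ and respects every $\tau_n$.

Let $\Gamma\in\mathcal P_q$ and let $K\subseteq Z_q$ be finite. Take $n$ and $\sigma$ as in the last clause of goodness, with $K\subseteq\tau_n[\delta]$. Since $q$ respects $\sigma$, it respects every witness $\tau$ for $\sigma$. By Lemma 12(1), $\tau$ tightly fits $q$. Moreover, $\tau[\delta]=\sigma[\delta]$ is disjoint from $K$. Thus $q$ keeps $\Gamma$.

(2) Obtain $q'$ from $q$ by adding $\delta$ to $X_q$. The result is a clique, since $X_q\subseteq G(\delta)$. It suffices to check that $q'$ still respects each witness $\tau$ considered above.

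Let $(b,A)\in\tau$. The branch $x_\delta{\restriction}\delta_{p_n}$ belongs to $\tau_n[\delta_{p_n}]$, and hence to $Z_{p_n}\setminus\{b{\restriction}\delta_{p_n}\}$. The test $\tau$ fits $p_n$ with a bound below $\delta$, and $\delta<\mathrm{ht}(\tau)$. Therefore $\delta\in A$. ∎

We can now prove the main result of this section.

**Theorem 21.** *Let $M$ be a model, $p\in\mathbb P(G)\cap M$, and $\tau$ a test of height $\delta_M$ that fits $p$. There is a totally $M$-generic $q\le p$ with $\delta_q=\delta_M$ that respects $\tau$. In particular, $\mathbb P(G)$ is proper and adds no reals.*

*Moreover, for every stationary $S\subseteq\omega_1$, some condition forces that $G$ has a stationary clique contained in $S$.*

*Proof.* Put $\delta=\delta_M$ and $(p_0,\tau_0)=(p,\tau)$. We construct conditions $p_n\in M$ and tests $\tau_n$ of height $\delta$, with $\tau_n$ fitting $p_n$, by two kinds of steps.

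**(a)** Given a dense open set $O\in M$, put $\tau_{n+1}=\tau_n$ and find $p_{n+1}\le p_n$ in $O\cap M$ by Proposition 17.

**(b)** Given $\Gamma\in\mathcal P_{p_n}$, apply Lemma 19 with $K=\tau_n[\delta_{p_n}]$. By elementarity we can take $\gamma<\delta$, so we obtain a sample $\sigma$ at $\delta$. Put $p_{n+1}=p_n$ and $\tau_{n+1}=\tau_n\cup\sigma$, using Lemma 12(3).

Arrange that each dense open set in $M$ is treated, and that each promise that appears is treated infinitely often. The sequence is then good at $\delta$, and Lemma 20(1) gives $q$. Using the empty test, we see that $\mathbb P(G)$ is proper and adds no reals.

For the last assertion, choose $M$ with $S\in M$ and $\delta\in S$. Start with the largest condition and the test $\{(x_\delta,G(\delta))\}$, which fits it. Lemma 20(2) gives a totally $M$-generic $q'$ with $\delta\in X_{q'}$.

Let $\dot W\in M$ name the union of the sets $X_r$ for $r$ in the generic filter. This union is a clique. The condition $q'$ forces that $\dot W\cap S$ contains the height of a countable elementary submodel to which it belongs. So $q'$ forces that $\dot W\cap S$ is stationary. ∎

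Together with Proposition 9, this already shows that PFA implies (U).

## 8. Iterating the forcing

The three properties of Definition 6 follow by inserting further steps into the construction of Theorem 21. The proofs apply equally to $\mathbb P(G)$ restricted below a fixed condition.

**Proposition 22.** *$\mathbb P(G)$ has the tower property.*

*Proof.* Fix a tower $\langle N_i:i\le\alpha\rangle$. We prove the following statement by induction on $\rho$.

> Let $l=j+\omega^\rho\le\alpha$, let $p\in N_{j+1}$, and let $\tau$ be a test of height $\delta_{N_l}$ that fits $p$. There is $q\le p$ with $\delta_q=\delta_{N_l}$ that respects $\tau$ and for which $\{i\in(j,l]:q\text{ is totally }N_i\text{-generic}\}$ has the same order type as $(j,l]$.

The case $\rho=0$ is Theorem 21. For $\rho>0$, write $\omega^\rho=\sum_{m<\omega}\omega^{\rho_m}$ with all $\rho_m<\rho$. Run the construction of Theorem 21 in $M=N_l$, inserting the following step for each $m$ in turn.

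By Corollary 15, first arrange that $\tau_n$ tightly fits $p_n$. Choose $i\in(j,l)$ above all intervals used so far, with $p_n$ and a bound for $\tau_n$ in $N_i$. Put $l'=i+\omega^{\rho_m}<l$ and $\varepsilon=\delta_{N_{l'}}$. By Lemma 12(2), $\tau_n{\restriction}\varepsilon$ is a test that fits $p_n$.

Apply the induction hypothesis to this test and the interval $(i,l']$ to obtain $p_{n+1}$. All the parameters lie in $N_{l'+1}$, so we may take $p_{n+1}\in N_{l'+1}\subseteq M$. It respects $\tau_n$, so $\tau_{n+1}=\tau_n$ fits it by Lemma 12(1).

The resulting lower bound is totally generic for $N_l$ and for a set of earlier models of order type at least $\sum_m\omega^{\rho_m}$. This completes the induction.

Finally, given $p\in N_0$, take a totally $N_0$-generic extension, inside $N_1$ if $\alpha>0$. Then apply the statement, with empty tests, to the successive terms of the Cantor normal form of $\alpha$. Each intermediate condition can be chosen in the next model of the tower. ∎

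**Proposition 23.** *$\mathbb P(G)$ is completely proper.*

*Proof.* Let $M$, $p$ and the arrows $M\to N_i$ be given, and put $\delta=\delta_M$. The ordinal $\delta$ is countable in $N_i$ and is a limit point of $E^{N_i}$, so $\delta\in E^{N_i}$.

The arrows fix all stems in $M$, as well as $x_\gamma$ and $\mathcal V_\gamma$ for $\gamma<\delta$. Consequently, being a test of height $\delta$ and fitting a stem from $M$ have the same meaning in $N_i$ as in $V$. Also, for a condition $r\in M$, the promises of $r^{N_i}$ are exactly the sets $\Gamma^{N_i}$ with $\Gamma\in\mathcal P_r$.

Run the construction of Theorem 21 from $p$ and the empty test, replacing (b) by the following step. Given $i$ and $\Gamma\in\mathcal P_{p_n}$, apply Lemma 19 in $M$ with $K=\tau_n[\delta_{p_n}]$ to get $\gamma<\delta$. By elementarity of the arrow, there is $\sigma$ with $\sigma[\delta_{p_n}]\cap K=\emptyset$ that $N_i$ regards as a sample of $\Gamma^{N_i}$ over $p_n^{N_i}$ at $\delta$. By the previous paragraph, $\sigma$ is a test in $V$ that fits $p_n$, so we may add it to $\tau_n$. Treat every pair $(i,\Gamma)$ infinitely often, and let $g$ be the filter on $\mathbb P(G)\cap M$ generated by the $p_n$.

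Suppose that $N_i\to P$ and that the image $g'$ of $g$ belongs to $P$. Then $g'$ is countable in $P$. Let $\sigma_n\subseteq\tau_n$ be the union of the samples chosen for $N_i$ before step $n$. Each of those samples is fixed by $N_i\to P$ and remains a sample in $P$.

The sequence $\langle(p_n^P,\sigma_n):n<\omega\rangle$ therefore witnesses the following statement in $V$: there is a sequence of members of $g'$ and finite subsets of $(\mathcal V_\delta)^P$ that generates $g'$ and is good at $\delta$, where fitting and samples are interpreted in $P$.

This statement is $\Sigma^1_1$ in a code for a structure that is countable in $P$. By Mostowski absoluteness it holds in $P$. Lemma 20, applied in $P$, gives a lower bound for $g'$. ∎

**Proposition 24.** *$\mathbb P(G)$ has the $\omega_2$-p.i.c.*

*Proof.* Let $\pi:M_0\to M_1$ and $p\in M_0$ be as in Definition 6. Choosing the parameters that define the forcing to be least in the well-order, we may assume that they belong to both models. The models have the same height $\delta$. The map $\pi$ fixes hereditarily countable sets, so $r$ and $\pi(r)$ have the same stem for every condition $r\in M_0$.

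Run the construction of Theorem 21 in $M_0$. After each step (b) for a promise $\Gamma$, perform a step (b) for $\pi(\Gamma)$, applying Lemma 19 in $M_1$. Let $p_n^*$ have the stem of $p_n$ and the promises of both $p_n$ and $\pi(p_n)$. Then $\langle(p_n^*,\tau_n):n<\omega\rangle$ is good at $\delta$, so the $p_n^*$ have a lower bound.

This condition lies below an $M_0$-generic filter containing $p$, and below the image of that filter under $\pi$. It is as required. ∎

## 9. The other two classes under CH

In this section $[\cdot\cdot]$ is of the form $[\cdot\cdot]_{T,a}$ or $[\cdot\cdot]_{\mathcal R,e}$, with the notation of Section 5. These operations differ from those of walks because a homogeneous set imposes infinitely many thresholds on all of its later vertices.

**Lemma 25.** *Suppose that all values of $[\cdot\cdot]$ on an uncountable set $W$ lie in $C$. There are a strictly increasing $f\in\omega^\omega$, a club $D$ and an uncountable $W_0\subseteq W$ with the following property. For all $w\in W_0$ and $i<\omega$ there is $n\in[f(i),f(i+1))$ such that, for every $\gamma\in D$, the least $\eta\in[\gamma,|w|)$ with $u_w(\eta)\le n$ belongs to $C$ whenever it exists.*

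*Proof.* We first find $f$, $W_0$ and a countable family $\mathcal W$ of uncountable subsets of $W$ with this property: for all $w\in W_0$ and $i<\omega$, the function $n(\cdot,w)$ is constant on some member of $\mathcal W$, with value in $[f(i),f(i+1))$.

For a tree, take a model $M$ and a node $t^*$ of height $\delta_M$ with an uncountable set $W_0$ of extensions in $W$. Apply Lemma 5 to a member of $W_0$. For each node $t$ that it provides, put the set of extensions of $t$ in $W$ into $\mathcal W$. The corresponding thresholds $a(t\wedge t^*)$ form an infinite set, and we let $f$ enumerate it.

For a sequence of reals, let $P$ be the perfect tree of those $z\in2^{<\omega}$ for which $W_z=\{\alpha\in W:z\subseteq r_\alpha\}$ is uncountable. Put $\mathcal W=\{W_z:z\in P\}$, and let $W_0$ consist of the $\beta\in W$ for which $r_\beta$ is a path through $P$. By compactness, there is $f$ such that every path through $P$ has a splitting node in each interval $[f(i),f(i+1))$.

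Let $D$ be the club of limit ordinals $\gamma$ in which the heights of each member of $\mathcal W$ are cofinal. Given $w$ and $i$, take $W'\in\mathcal W$ as above, with constant value $n$. For $\gamma\in D$ below $|w|$, choose $s\in W'$ with $|s|<\gamma$ above the finite set $\{\eta<\gamma:u_w(\eta)\le n\}$. The least $\eta$ in the statement, if it exists, is $[sw]$. ∎

**Proposition 26** (CH). *Suppose that $[\cdot\cdot]$ is Aronszajn and has the Ramsey club property. There is a ladder system $\langle L_\gamma\rangle$ such that, for every club $C$, the set $C\cap L_\gamma$ is infinite for club many $\gamma$.*

*Proof.* Let $\gamma$ be a limit ordinal, $u:\gamma\to\omega$ injective and $f\in\omega^\omega$ strictly increasing. Put $m_i=\max\{\eta<\gamma:u(\eta)\le f(i)\}$ and
$$L(f,u)=\bigcup_{i<\omega}\{\eta\in(m_i,\gamma):u(\eta)\le f(i+2)\}.$$
The $m_i$ are nondecreasing and converge to $\gamma$. Hence $L(f,u)$ is finite below every $\gamma'<\gamma$.

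Enumerate the strictly increasing functions as $\langle f_\xi:\xi<\omega_1\rangle$. Since the operation is Aronszajn, there are only countably many sets $L(f_\xi,u_w{\restriction}\gamma)$ with $\xi<\gamma\le|w|$. Let $L_\gamma$ be a ladder that contains each of them modulo a finite set.

Given a club $C$, obtain $f=f_\xi$, $D$ and $W_0$ from Lemma 25. Let $\gamma>\xi$ be a limit point of $D$. Take $w\in W_0$ with $|w|\ge\gamma$, and put $u=u_w{\restriction}\gamma$.

For $\gamma'\in D\cap(m_0,\gamma)$, choose $i$ with $m_i<\gamma'\le m_{i+1}$. Take $n\in[f(i+1),f(i+2))$ as in the lemma. The least $\eta\ge\gamma'$ with $u(\eta)\le n$ exists, since $m_{i+1}$ is a candidate, and it belongs to $C\cap L(f,u)$. So $C\cap L(f,u)$ is cofinal in $\gamma$, and $C\cap L_\gamma$ is infinite. ∎

The following proposition accounts for the negative entries of the table in the introduction.

**Proposition 27** (CH). *Let $\mathcal R$ be a sequence of $\aleph_1$ distinct reals.*

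1. *Some $[\cdot\cdot]_{\mathcal R,e}$ has the Ramsey club property.*
2. *Some $[\cdot\cdot]_{\mathcal R,e}$ and some $[\cdot\cdot]_{T,a}$ do not have it.*

*Proof.* (1) We adapt the construction that [5] uses for a single club. Consider the pairs $(c,X)$ such that $c\subseteq\omega_1$ is countable, closed and nonempty, $X\subseteq\max c$, and $\alpha\mapsto\min(c\setminus\alpha)$ is injective on $X$. By CH we can assign such a pair $(c_\beta,X_\beta)$, with $\max c_\beta<\beta$, to every $\beta>0$, so that each pair is used uncountably often.

Put $e_\beta(\beta)=0$. On $c_\beta$ use distinct odd values, with $e_\beta(\max c_\beta)=1$. On the remaining $\xi<\beta$ use distinct positive even values, large enough that:

- $e_\beta(\xi)>e_\beta(\max(c_\beta\cap\xi))$ if $c_\beta\cap\xi\ne\emptyset$;
- $e_\beta(\xi)>\Delta(r_\alpha,r_\beta)$ if $\xi<\max c_\beta$, $\alpha\in X_\beta$ and $\min(c_\beta\setminus\alpha)=\min(c_\beta\setminus\xi)$.

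Each $\xi$ is subject to at most two requirements.

Let $\alpha\in X_\beta$ with $\Delta(r_\alpha,r_\beta)\ge1$, and put $\xi=[\alpha\beta]$. Then $\xi\le\max c_\beta$. Suppose that $\xi\notin c_\beta$. The second requirement shows that $c_\beta$ meets $[\alpha,\xi)$, and then the first contradicts the minimality of $\xi$. So $\xi\in c_\beta$.

Given a club $C$, recursively choose $\delta_\iota\in C$ above all $\beta_\kappa$ with $\kappa<\iota$, and then an ordinal $\beta_\iota$ whose pair is $(C\cap(\delta_\iota+1),\{\beta_\kappa:\kappa<\iota\})$. On any uncountable set of the $\beta_\iota$ on which $r_{\beta_\iota}(0)$ is constant, all values lie in $C$.

(2) Assign a strictly increasing $f_\gamma\in\omega^\omega$ to each limit $\gamma$, using every such function stationarily often. Modify an injection $u$ from a countable ordinal to $\omega$ by putting
$$\hat u(\eta)=2u(\eta)\ \text{ for nonlimit }\eta,\qquad \hat u(\gamma)=3^{u(\gamma)}5^{f_\gamma(2u(\gamma+1)+1)}\ \text{ for limit }\gamma.$$
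Here $u(\gamma+1)$ is read as $0$ if it is undefined. Applying this to a nice sequence, while retaining $e_\beta(\beta)=0$, gives a nice sequence. Applying it along the chains of $T(\rho_0)$ to a specializing map gives a specializing map, if $u(\gamma+1)$ is read at the unique immediate successor when there is one.

Suppose that either of the resulting operations takes only limit values on an uncountable set. Apply Lemma 25, choose $\gamma\in D$ with $f_\gamma=f$, and take $w\in W_0$ with $|w|>\gamma+1$. For $i=u_w(\gamma+1)$ and the corresponding $n$ we have
$$u_w(\gamma+1)\le f(i)\le n<f(i+1)<u_w(\gamma).$$
The lemma then says that $\gamma+1$ is a limit ordinal, which is absurd. ∎

## 10. Taking care of all C-sequences

**Theorem 28.** *Assume GCH. There is a proper, $\omega_2$-c.c. forcing that adds no reals and forces GCH together with the following statements:*

1. *For every tame graph $G$ and every stationary $S\subseteq\omega_1$, there is a stationary clique of $G$ contained in $S$.*
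2. *For every ladder system $\langle L_\gamma\rangle$, there is a club $C$ such that $C\cap L_\gamma$ is finite for stationarily many $\gamma$.*

*Proof.* We use a countable support iteration of length $\omega_2$. At odd stages we force with $\mathbb{SC}$. At even stages, bookkeeping gives us a tame graph $G$ with its witnesses and a stationary set $S$. We then force with $\mathbb P(G)$ below the condition provided by Theorem 21.

By Theorem 7 and Section 8, it follows inductively that the initial segments and the full iteration are proper, add no reals and are $\omega_2$-c.c. Under CH and $2^{\aleph_1}=\aleph_2$, each iterand has size at most $\aleph_2$. The usual counting of names shows that GCH is preserved and that the bookkeeping can list all the relevant objects of the final model.

Stationarity, and tameness with given witnesses, pass down to every intermediate model containing those objects. So each pair $(G,S)$ is treated at some stage. Its clique remains stationary because the rest of the iteration is proper. This proves (1).

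For (2), it is likewise enough to show that the $\mathbb{SC}$-generic club works for every ladder system in its ground model. Let $M$ be a model containing a given condition and a name $\dot D$ for a club, and put $\delta=\delta_M$.

Given $p\in\mathbb{SC}\cap M$ and a dense set $O\in M$, choose a countable $N\prec H(\omega_2)$ with $p,O\in N\in M$. Extend $p$ by one point of $N$ above the finite set $L_\delta\cap N$, and then extend into $O\cap N$. No new point of $L_\delta$ is added.

Repeating this and closing at $\delta$ gives a totally $M$-generic condition with finite intersection with $L_\delta$. It forces $\delta\in\dot D$. ∎

*Proof of Theorem 4.* Work in the model of Theorem 28. By Proposition 9, (U) holds, so every $[\cdot\cdot]_{\mathcal C}$ has the Ramsey club property. By Proposition 26 and Theorem 28(2), no Aronszajn operation of the other two types has it. ∎

For $S\subseteq\omega_1$, let $G(\mathcal C,S)$ be the graph that joins $\alpha$ and $\beta$ when $[\alpha\beta]_{\mathcal C}\in S$. Todorcevic used these graphs to show that every basis for the uncountable graphs has size $2^{\aleph_1}$ (see [12]). Statement (U) determines exactly when two of them are compatible.

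**Corollary 29.** *Assume (U). Let $\mathcal C,\mathcal D$ be C-sequences, let $S,S'\subseteq\omega_1$, and let $X,X'\subseteq\omega_1$ be uncountable. The following are equivalent:*

1. *$S\triangle S'$ is nonstationary.*
2. *$G(\mathcal C,S){\restriction}X$ and $G(\mathcal D,S'){\restriction}X'$ have isomorphic uncountable induced subgraphs.*

*Proof.* Given (1), apply (U) to an injection of $X$ into $X'$ and a club disjoint from $S\triangle S'$. Given (2), apply (U) to the isomorphism. No value of $[\cdot\cdot]_{\mathcal C}$ on the resulting set lies in $S\triangle S'$, and these values contain a club by Theorem 1. ∎

## 11. Guessing clubs

We say that a ladder system *guesses pairs* if for every club $D$ there is $\delta$ such that $L_\delta(2n),L_\delta(2n+1)\in D$ for infinitely many $n$.

**Proposition 30.** *If some ladder system guesses pairs, then some $[\cdot\cdot]_{\mathcal C}$ does not have the Ramsey club property.*

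*Proof.* Let $C$ be the club of nonzero multiples of $\omega^2$. For $\gamma\in C$, enumerate $\gamma$ without repetitions as $\{\gamma^{(j)}:j<\omega\}$. For $\zeta=\gamma+\omega(j+1)$, put
$$C_\zeta=\{\gamma^{(j)}\}\cup[\gamma+\omega j,\zeta).$$

Now let $\delta\in C$. Whenever $\gamma=L_\delta(2n+1)$ lies in $C$, put $\zeta_n=\gamma+\omega(j+1)$, where $\gamma^{(j)}=L_\delta(2n)$. If there are infinitely many such $n$, let $C_\delta$ consist of these $\zeta_n$. Choose all remaining ladders arbitrarily.

Let $W\subseteq\omega_1$ be uncountable. Let $D\subseteq C$ be the set of heights of a continuous $\in$-chain of length $\omega_1$ of models containing $W$ and $\mathcal C$. Take $\delta$ that guesses pairs for $D$, and $\beta\in W$ above $\delta$. Choose $n$ such that $\gamma=L_\delta(2n)$ and $\gamma'=L_\delta(2n+1)$ are in $D$ and $\lambda(\delta,\beta)<\gamma$. Since $\gamma$ is a multiple of $\omega^2$, we have $\min(C_\delta\setminus\gamma)=\zeta_n$.

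Apply Lemma 5 to $\{\rho_{0\alpha}:\alpha\in W\}$ in the model of height $\gamma$. We obtain $\xi<\gamma$, above $\lambda(\delta,\beta)$ and $C_\delta\cap\gamma$, and a node $t$ that splits from $\rho_{0\beta}$ at $\xi$. By elementarity of the model of height $\gamma'$, there is $\alpha\in W\cap(\gamma,\gamma')$ with $t\subseteq\rho_{0\alpha}$.

Thus $\Delta_{\mathcal C}(\alpha,\beta)=\xi$. The walk from $\beta$ to $\xi$ has $\delta,\zeta_n,\gamma$ as consecutive terms. Therefore $[\alpha\beta]_{\mathcal C}=\zeta_n\notin C$. ∎

This answers three more questions from [5].

**Corollary 31.**

1. *$\Diamond$ implies that some $[\cdot\cdot]_{\mathcal C}$ does not have the Ramsey club property.*
2. *It is consistent with GCH that there are C-sequences $\mathcal C,\mathcal D$ such that $[\cdot\cdot]_{\mathcal C}$ has the Ramsey club property and $[\cdot\cdot]_{\mathcal D}$ does not.*
3. *Relative to a supercompact cardinal, the P-ideal dichotomy does not imply that every $[\cdot\cdot]_{\mathcal C}$ has the Ramsey club property.*

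*Proof.* (1) Under $\Diamond$ there is a ladder system such that every club contains a tail of some $L_\delta$. Such a system guesses pairs.

(2) Over the model of Theorem 4, add a ladder system by the finite support product of the posets of finite initial segments of ladders. This amounts to adding $\aleph_1$ Cohen reals. It preserves GCH, and every new club contains an old one. Hence the old C-sequences retain the Ramsey club property. By genericity, the new ladder system guesses pairs for every old club, and so for every club. Now apply Proposition 30.

(3) Start with a supercompact cardinal and a ladder system as in (1). The iteration that forces the P-ideal dichotomy with CH in [1], [11] is $\omega$-proper. Every $\omega$-proper forcing preserves the guessing property in (1), by the following standard argument.

Given a condition and a name $\dot D$ for a club, take a continuous $\in$-chain of length $\omega_1$ of models containing them. A tail of some $L_\delta$ consists of heights of these models. An extension generic for the corresponding $\omega$ models forces that tail into $\dot D$. So Proposition 30 applies in the final model. ∎

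## 12. Open questions

By Corollary 31, $\Diamond$ prevents all C-sequences from having the Ramsey club property at once. It may still hold for a particular one.

**Problem 32.** Is $\Diamond$ consistent with the existence of a C-sequence whose operation has the Ramsey club property? Is there such a C-sequence in $L$?

We obtained the Ramsey club property as a consequence of (U), and we do not know whether the implication reverses.

**Problem 33.** If every $[\cdot\cdot]_{\mathcal C}$ has the Ramsey club property, does (U) hold?

Theorem 4 separates the operations of walks from those of special trees. The corresponding question of [5] for sequences of reals remains open. By Proposition 27, a positive answer requires the failure of CH.

**Problem 34.** Is it consistent that every $[\cdot\cdot]_{\mathcal C}$ has the Ramsey club property and no $[\cdot\cdot]_{\mathcal R,e}$ has it?

## References

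[1] U. Abraham and S. Todorcevic, Partition properties of $\omega_1$ compatible with CH, *Fund. Math.* 152 (1997), 165–181.

[2] D. Asperó, P. Larson and J. T. Moore, Forcing axioms and the continuum hypothesis, *Acta Math.* 210 (2013), 1–29.

[3] J. Baumgartner, J. Malitz and W. Reinhardt, Embedding trees in the rationals, *Proc. Nat. Acad. Sci. U.S.A.* 67 (1970), 1748–1753.

[4] T. Eisworth and P. Nyikos, First countable, countably compact spaces and the continuum hypothesis, *Trans. Amer. Math. Soc.* 357 (2005), 4269–4299.

[5] O. Guzmán and S. Todorcevic, Square-bracket operations clubs, arXiv:2602.14373 (2026).

[6] J. Krueger and E. Martinez Mendoza, Countryman lines and the Continuum Hypothesis, arXiv:2607.23757 (2026).

[7] J. T. Moore, $\omega_1$ and $-\omega_1$ may be the only minimal uncountable linear orders, *Michigan Math. J.* 55 (2007), 437–457.

[8] J. T. Moore, Forcing axioms and the continuum hypothesis. Part II: transcending $\omega_1$-sequences of real numbers, *Acta Math.* 210 (2013), 173–183; arXiv:1110.5037.

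[9] S. Shelah, *Proper and Improper Forcing*, second edition, Springer, 1998.

[10] S. Todorcevic, Partitioning pairs of countable ordinals, *Acta Math.* 159 (1987), 261–294.

[11] S. Todorcevic, A dichotomy for P-ideals of countable sets, *Fund. Math.* 166 (2000), 251–267.

[12] S. Todorcevic, *Walks on Ordinals and Their Characteristics*, Progress in Mathematics 263, Birkhäuser, 2007.
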